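\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\HH}{\mathbf H}
\newcommand{\RR}{\mathbf R}
\newcommand{\LL}{\mathbf L}
\newcommand{\hh}{\mathbf h}
\newcommand{\vv}{\mathbf v}
\newcommand{\ww}{\mathbf w}
\newcommand{\BB}{\mathcal B}
\newcommand{\VV}{\mathcal V}
\newcommand{\EE}{\mathcal E}
\newcommand{\spec}{\operatorname{spec}}

\title[The $N$-body problem in dimension one]{The $N$-body problem in dimension one: Optimal conditions and rates for the contact limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

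\begin{document}

\begin{abstract}
We study $N$ quantum particles of arbitrary masses on the line, interacting through rescaled pair potentials $\ve^{-1}v_\sigma(\ve^{-1}x_\sigma)$. For form-bounded potentials vanishing at infinity, we give a necessary and sufficient condition for the Hamiltonian to stay bounded from below and converge, in norm resolvent sense, to a Hamiltonian with contact interactions. For integrable potentials with finite first moment we prove that the error is exactly of order $\ve$, unless two explicit integrals vanish for every pair. An explicit correction of the contact Hamiltonian lowers the error to $\ve^{3/2}$, and no contact Hamiltonian does better. The main tool is a comparison theorem: the distance between two $N$-body resolvents is equivalent to the sum of the distances between the corresponding two-body resolvents.
\end{abstract}

\maketitle

\section{Introduction}

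A contact interaction replaces a pair potential of small range by a single number, its strength. In dimension one the resulting Hamiltonians are easily defined through quadratic forms, and some of them are exactly solvable. To use them as models of a short-range system, one needs to know which potentials they approximate and how large the error is.

For two particles, norm resolvent convergence of rescaled integrable potentials is classical \cite[Ch.~I.3]{AGHH}, see also \cite{BFT}. Basti, Cacciapuoti, Finco and Teta \cite{BCFT} proved it for three particles, assuming that the potentials have a finite moment of order $s>0$. Their error is $O(\ve^\delta)$ for $\delta<\min\{1,s\}$, and their proof also reaches $\delta=s$ when $s<1$. Griesemer, Hofacker and Linden \cite{GHL} treated $N$ bosons with an even potential in $L^1\cap L^2$, with error $O(\ve^s)$, $s<1$, under a moment condition of order $2s$. See also the thesis \cite{Hof} and, for distinguishable particles, \cite{Mo}. In the related problem of potentials squeezed onto hypersurfaces, the bound $O(\ve|\ln\ve|)$ is proved in \cite{BEHL} for one smooth hypersurface, and $O(\ve^\delta)$, $\delta<1/2$, in \cite{Hol} for intersecting ones. To our knowledge, for $N\geq3$ neither the bound $O(\ve)$, nor a lower bound on the error, nor a necessary condition for convergence was available. We obtain all three.

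Let $N\geq2$ and $m_1,\dots,m_N>0$. In the center of mass frame the configuration space is $X=\{x\in\R^N:\sum_im_ix_i=0\}$, with scalar product $\sum_im_ix_ix_i'$, and the free Hamiltonian is $\HH_0=-\frac12\Delta$ in $L^2(X)$. The letters $\sigma,\ga$ label pairs of particles. For $\sigma=ij$ we set $x_\sigma=x_i-x_j$ and $m_\sigma=m_im_j/(m_i+m_j)$.

We allow all pair potentials that are form bounded with respect to $-d^2/dx^2$. They form the space $\VV$ (often denoted by $H^{-1}_{\rm unif}$) of real distributions $v=U'$, $U\in L^2_{\rm loc}(\R)$, such that
\[
\|v\|_\VV:=\sup_{|I|=1}[v]_I<\infty,\qquad [v]_I:=\inf_{c\in\R}\|U-c\|_{L^2(I)},
\]
where $I$ runs over open intervals. We say that $v$ \emph{vanishes at infinity} if $[v]_{(a,a+1)}\to0$ as $|a|\to\infty$. A finite real measure belongs to $\VV$, vanishes at infinity, and satisfies $\|v\|_\VV\leq|v|(\R)$. To a family $\vv=(v_\sigma)$ in $\VV$ we associate the self-adjoint operator
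\[
\HH_\vv=\HH_0+\sum_\sigma v_\sigma(x_\sigma),
\]
defined in Section \ref{s:appr}. With $v^\ve(x)=\ve^{-1}v(x/\ve)$ and $\alpha_\sigma\in\R$, the approximating and limiting Hamiltonians are
\[
\HH^\ve=\HH_0+\sum_\sigma v^\ve_\sigma(x_\sigma),\qquad \HH=\HH_0+\sum_\sigma\alpha_\sigma\delta(x_\sigma).
\]
Our first result determines when the contact limit holds.

\begin{theorem}\label{t:iff}
Let $v_\sigma=U_\sigma'\in\VV$, and consider the condition
\begin{equation}\label{C}
\lim_{L\to\infty}\ \sup_{|I|=L}\ \inf_{c\in\R}\ \frac1L\int_I\big|U_\sigma-\alpha_\sigma\mathbf 1_{(0,\infty)}-c\big|^2dx=0\qquad\text{for all }\sigma .
\end{equation}
If \eqref{C} holds, then $\HH^\ve$ is bounded from below uniformly for small $\ve$ and converges to $\HH$ in norm resolvent sense as $\ve\to0$. If the $v_\sigma$ vanish at infinity, the converse is also true.
\end{theorem}

Condition \eqref{C} holds whenever $U_\sigma$ has finite limits at $\pm\infty$ and $\alpha_\sigma=U_\sigma(+\infty)-U_\sigma(-\infty)$. This covers $L^1$ functions, finite measures, and non-integrable potentials such as $(1+|x|)^{-p}\cos x$ for any $p>0$.

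The second result gives the size of the error. Throughout the paper $z\in\mathbb C\setminus\R$ is fixed, and we set
\[
\EE(\ve):=\|(\HH^\ve-z)^{-1}-(\HH-z)^{-1}\|.
\]
We say that $v$ has a finite moment of order $s$ if $\int(1+|x|)^s|v|\,dx<\infty$. When the first moment of $v_\sigma$ is finite, we define
\[
\beta_\sigma:=\int_\R xv_\sigma(x)\,dx,\qquad \kappa_\sigma:=\int_{\R^2}|x-x'|\,v_\sigma(x)v_\sigma(x')\,dx\,dx'.
\]
We write $A\asymp B$ for $cB\leq A\leq CB$ with positive constants $c,C$.

\begin{theorem}\label{t:rate}
Let $v_\sigma\in L^1(\R)$ be real and not all zero, and let $\alpha_\sigma=\int v_\sigma\,dx$. The following statements hold for $\ve$ small enough.
\begin{enumerate}
\item[(i)] One has $\EE(\ve)\leq C\sum_\sigma\int\min\{1,\ve|x|\}\,|v_\sigma(x)|\,dx$. In particular, finite moments of order $s\in(0,1]$ give $\EE(\ve)=O(\ve^s)$, and $\EE(\ve)=o(\ve^s)$ if $s<1$.
\item[(ii)] Suppose that each $v_\sigma$ has constant sign near $+\infty$ and near $-\infty$, and let $0<s<1$. Then $\EE(\ve)=O(\ve^s)$ if and only if $\int_{|x|>L}|v_\sigma|\,dx=O(L^{-s})$ as $L\to\infty$ for all $\sigma$.
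\item[(iii)] Suppose that the first moments are finite. If $(\beta_\sigma,\kappa_\sigma)\neq(0,0)$ for some $\sigma$, then $\EE(\ve)\asymp\ve$. Otherwise $\EE(\ve)=o(\ve)$, and $\EE(\ve)\asymp\ve^{3/2}$ if the moments of order $3/2$ are finite.
\item[(iv)] Suppose that the moments of order $3/2$ are finite and that $\beta_\sigma=\alpha_\sigma\xi_\sigma$ for some $\xi_\sigma\in\R$ (this is automatic if $\alpha_\sigma\neq0$ or $v_\sigma$ is even). Then the contact Hamiltonian
\[
\widetilde\HH^\ve:=\HH_0+\sum_\sigma(\alpha_\sigma+\ve m_\sigma\kappa_\sigma)\,\delta(x_\sigma-\ve\xi_\sigma)
\]
satisfies $\|(\HH^\ve-z)^{-1}-(\widetilde\HH^\ve-z)^{-1}\|\leq C\ve^{3/2}$.
\item[(v)] Every operator $\HH'=\HH_0+\sum_\sigma a_\sigma\delta(x_\sigma-t_\sigma)$ satisfies $\|(\HH^\ve-z)^{-1}-(\HH'-z)^{-1}\|\geq c\,\ve^{3/2}$, with $c>0$ independent of $a_\sigma,t_\sigma\in\R$.
\end{enumerate}
\end{theorem}

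\begin{remark}
Let $v_\sigma\neq0$ have finite first moment. If it has one sign, then $\kappa_\sigma>0$. If $\alpha_\sigma=0$, then $\kappa_\sigma=-2\int(\int_{-\infty}^xv_\sigma)^2dx<0$. In both cases the order $\ve$ in (iii) is exact. The segment joining two even potentials of these two kinds contains one with $\beta_\sigma=\kappa_\sigma=0$ and $\alpha_\sigma\neq0$, so the exceptional case also occurs.
\end{remark}

Both theorems rest on a reduction to two particles, which does not involve any scaling. For $v,w\in\VV$ let $\hh_{\sigma,v}=-\frac1{2m_\sigma}\frac{d^2}{dx^2}+v$ in $L^2(\R)$, and set
\[
d_\sigma(v,w):=\|(\hh_{\sigma,v}-z)^{-1}-(\hh_{\sigma,w}-z)^{-1}\|,\qquad \RR_\vv:=(\HH_\vv-z)^{-1}.
\]

\begin{theorem}\label{t:comp}
Let $\|v_\sigma\|_\VV,\|w_\sigma\|_\VV\leq K$ for all $\sigma$. Then
\begin{equation}\label{upper}
\|\RR_\vv-\RR_\ww\|\leq C\sum_\sigma d_\sigma(v_\sigma,w_\sigma),
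\end{equation}
where $C$ depends only on $K$, $z$, $N$ and the masses. If all $v_\sigma,w_\sigma$ vanish at infinity, then
\begin{equation}\label{lower}
\|\RR_\vv-\RR_\ww\|\geq\max_\sigma d_\sigma(v_\sigma,w_\sigma),\qquad \inf\spec\HH_\vv\leq\min_\sigma\inf\spec\hh_{\sigma,v_\sigma}.
\end{equation}
\end{theorem}

Thus collisions of three or more particles never change the order of the error. The proofs apply verbatim in $L^2(\R^N)$, with the center of mass included, and the upper bounds restrict to the bosonic and fermionic subspaces when these are invariant. We make no claim of uniformity in $N$.

Several ingredients are borrowed. Removing the singularities of a wave function by a Jastrow factor is standard for Coulomb systems, see e.g.\ \cite{FHHS}. Our factor is built from what is called the landscape function in \cite{FM}. The translation argument behind \eqref{lower} is the one used in the easy half of the HVZ theorem. The sufficiency of \eqref{C} is a routine form estimate, in the spirit of \cite{HM} for one particle, and convergence criteria in terms of multiplier norms appear in homogenization theory \cite{Bo}. The integral $\kappa_\sigma$ is familiar from the weak coupling expansion of \cite{Si}. The truncated moment in Theorem \ref{t:rate}(i) is used in \cite{CNS} to bound one-particle eigenvalues and scattering coefficients.

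The rest of the paper has the following structure. In Section \ref{s:appr} we define $\HH_\vv$ and determine its domain. In Section \ref{s:lim} we analyze the contact limit for two particles. Section \ref{s:proof} contains the proofs of the three theorems. The Jastrow function is constructed in Appendix \ref{app}.

The constants $C,c>0$ may depend on $z$, $N$, the masses, and on the bound $K$ or the fixed potentials, but never on $\ve$. Scalar products are antilinear in the first argument.

\section{The approximating problem}\label{s:appr}

We have $x_\sigma=n_\sigma\cdot x$, where the vectors $n_\sigma\in X$ are pairwise non-proportional and $|n_\sigma|^2=1/m_\sigma$. For a given $\sigma$ we use Jacobi coordinates $(x_\sigma,y)$ with $y\in n_\sigma^\perp$, and we normalize $dy$ so that the measure on $X$ is $dx_\sigma\,dy$. In these coordinates
\[
\HH_0=-\frac1{2m_\sigma}\partial_{x_\sigma}^2-\frac12\Delta_y,\qquad n_\sigma\cdot\nabla=\frac1{m_\sigma}\partial_{x_\sigma},\qquad x_\ga=c_\ga x_\sigma+e_\ga\cdot y,
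\]
with $e_\ga\neq0$ for $\ga\neq\sigma$. For $N=2$ the variable $y$ is absent and $\HH_\vv=\hh_{\sigma,v_\sigma}$. Hence everything in this section applies to the two-body operators too.

For functions on $\R$ we set $I_k=[k,k+1]$ and
\[
\|b\|_u:=\sup_{|I|=1}\|b\|_{L^2(I)},\qquad \|F\|_{(r)}:=\sum_{k\in\mathbb Z}\|F\|_{H^r(I_k)}.
\]
If $\phi$ is an $H^1$ function with values in a Hilbert space, then
\begin{equation}\label{sob}
\sup_{I_k}\|\phi\|^2\leq\int_{I_k}\big(\|\phi\|^2+2\|\phi\|\,\|\phi'\|\big)dx .
\end{equation}
We multiply by $\|b\|^2_{L^2(I_k)}$ and sum over $k$. It follows that on any Euclidean space, for vectors $n,e$ with $n\cdot e=1$ and for every $\eta>0$,
\begin{equation}\label{mult}
\|b(n\cdot x)\,\psi\|\leq\|b\|_u\big(\eta\|\partial_e\psi\|+C_\eta\|\psi\|\big).
\end{equation}

Fix a partition of unity $\chi_k=\chi_0(\cdot-k/2)$, $k\in\mathbb Z$, with real $\chi_0\in C_0^\infty(0,1)$. For $v=U'\in\VV$ let $c_k$ be the mean of $U$ on $(k/2,k/2+1)$, and put $W=\sum_k\chi_k(U-c_k)$, $Q=-\sum_k\chi_k'(U-c_k)$. Then
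\begin{equation}\label{dec}
v=W'+Q,\qquad \|W\|_u+\|Q\|_u\leq C\|v\|_\VV .
\end{equation}
If $v$ vanishes at infinity, so do the $L^2(a,a+1)$ norms of $W$ and $Q$. Rescaling \eqref{dec} shows that $v^\ve\in\VV$, and that $v^\ve$ vanishes at infinity if $v$ does. The pairing $\langle v,F\rangle=\int(QF-WF')\,dx$ extends by density to all $F$ with $\|F\|_{(1)}<\infty$, and
\begin{equation}\label{pair}
|\langle v,F\rangle|\leq\sum_k\big(\|W\|_{L^2(I_k)}+\|Q\|_{L^2(I_k)}\big)\|F\|_{H^1(I_k)}\leq C\|v\|_\VV\|F\|_{(1)} .
\end{equation}
Derivatives of test functions are dense among the functions of mean zero in $L^2(I)$. Therefore
\begin{equation}\label{dual}
[v]_I=\sup\{|\langle v,\zeta\rangle|:\ \zeta\in C_0^\infty(I)\text{ real},\ \|\zeta'\|\leq1\}.
\end{equation}
In particular every form-bounded real distribution belongs to $\VV$.

For $\varphi,\psi\in H^1(X)$ let $F_\sigma[\varphi,\psi](x_\sigma):=\int\overline\varphi\,\psi\,dy$. With $\Sigma_{\sigma,k}=\{x\in X:x_\sigma\in I_k\}$, Eq.~\eqref{sob} gives
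\begin{equation}\label{F1}
\|F_\sigma[\varphi,\psi]\|_{H^1(I_k)}\leq C\|\varphi\|_{H^1(\Sigma_{\sigma,k})}\|\psi\|_{H^1(\Sigma_{\sigma,k})}.
\end{equation}
We can thus define, on $H^1(X)$, the form
\[
\BB_\vv(\varphi,\psi):=\BB_0(\varphi,\psi)+\sum_\sigma\langle v_\sigma,F_\sigma[\varphi,\psi]\rangle,\qquad \BB_0(\varphi,\psi):=\tfrac12(\nabla\varphi,\nabla\psi).
\]
By \eqref{dec} and \eqref{mult}, if $\|v_\sigma\|_\VV\leq K$ then
\[
|\langle v_\sigma,F_\sigma[\psi,\psi]\rangle|\leq\|Q_\sigma\psi\|\,\|\psi\|+2\|W_\sigma\psi\|\,\|\partial_{x_\sigma}\psi\|\leq\eta\|\nabla\psi\|^2+C_{\eta,K}\|\psi\|^2
\]
for every $\eta>0$. By the KLMN theorem $\BB_\vv$ defines a self-adjoint operator $\HH_\vv$. Its lower bound and the norm of $\RR_\vv:L^2\to H^1$ are controlled in terms of $K$.

Let $\varphi\in D(\HH_\vv)$, $\psi\in D(\HH_\ww)$, $g=(\HH_\vv-\bar z)\varphi$ and $f=(\HH_\ww-z)\psi$. Computing $\BB_\vv(\varphi,\psi)-\BB_\ww(\varphi,\psi)$ in two ways, we obtain the identity
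\begin{equation}\label{key}
\big(g,(\RR_\ww-\RR_\vv)f\big)=\sum_\sigma\langle v_\sigma-w_\sigma,F_\sigma[\varphi,\psi]\rangle .
\end{equation}
We also recall that for self-adjoint $A,B>-\la$ with $-\la$ in both resolvent sets,
\begin{equation}\label{change}
(A+\la)^{-1}-(B+\la)^{-1}=\frac{A-z}{A+\la}\big[(A-z)^{-1}-(B-z)^{-1}\big]\frac{B-z}{B+\la}.
\end{equation}

We now describe the domain of $\HH_\vv$. The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{l:j}
Given $K,m>0$ there are $\mu,C>0$ with the following property. For every $v$ with $\|v\|_\VV\leq K$ there is a real $j_v\in H^1_{\rm loc}(\R)$ such that $\frac12\leq j_v\leq\frac32$, $\|j_v'\|_u\leq C$, and
\begin{equation}\label{jeq}
\frac1{2m}\int j_v'\rho'\,dx+\langle v,j_v\rho\rangle=\mu\int(1-j_v)\rho\,dx
\end{equation}
for all compactly supported $\rho\in H^1(\R)$. If $v$ is a measure with $|v|(\R)\leq K$, then also $\|j_v'\|_\infty\leq C$.
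\end{lemma}

For $v_\ga$ we apply the lemma with $m=m_\ga$, call the resulting constant $\mu_\ga$, and define
\[
J_\vv(x):=\prod_\ga j_{v_\ga}(x_\ga).
\]

\begin{proposition}\label{p:dom}
Let $\|v_\ga\|_\VV\leq K$ for all $\ga$. Then $D(\HH_\vv)=J_\vv H^2(X)$, and
\[
\|(\HH_\vv-z)J_\vv\psi\|\asymp\|\psi\|_{H^2(X)}
\]
uniformly in $\vv$. The same holds with $\bar z$ in place of $z$.
\end{proposition}

\begin{proof}
Write $J=J_\vv$, $j_\ga=j_{v_\ga}(x_\ga)$, $J_\ga=J/j_\ga$ and $b_\ga=j_\ga'/j_\ga$. Then $\nabla J=J\sum_\ga b_\ga n_\ga$. By \eqref{mult}, multiplication by $J$ or $J_\ga$ is bounded in $H^1(X)$. For $\varphi,\psi\in C_0^\infty(X)$,
\[
\BB_0(\varphi,J\psi)=\frac12\int J\,\nabla\overline\varphi\cdot\nabla\psi+\frac12\sum_\ga\int j_\ga'J_\ga\psi\;n_\ga\cdot\nabla\overline\varphi .
\]
After an integration by parts, the first term equals $\big(\varphi,J(\HH_0-\frac12\sum_\ga b_\ga n_\ga\cdot\nabla)\psi\big)$. Set $\rho_\ga=F_\ga[\varphi,J_\ga\psi]$. By the Leibniz rule applied to $J_\ga\overline\varphi\psi$, the term with index $\ga$ in the sum equals
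\[
\frac1{2m_\ga}\int_\R j_\ga'\rho_\ga'\,dx_\ga-\frac12\Big(\varphi,J\Big(b_\ga n_\ga\cdot\nabla+\sum_{\sigma\neq\ga}n_\ga\cdot n_\sigma\,b_\ga b_\sigma\Big)\psi\Big).
\]
Since $F_\ga[\varphi,J\psi]=j_\ga\rho_\ga$, Eq.~\eqref{jeq} yields
\begin{equation}\label{conj}
\BB_\vv(\varphi,J\psi)=\big(\varphi,J(\HH_0+\LL)\psi\big),
\end{equation}
where
\[
\LL:=\sum_\ga\big[\mu_\ga(j_\ga^{-1}-1)-b_\ga n_\ga\cdot\nabla\big]-\frac12\sum_\ga\sum_{\sigma\neq\ga}n_\ga\cdot n_\sigma\,b_\ga b_\sigma .
\]

We claim that $\|\LL\psi\|\leq\eta\|\psi\|_{H^2}+C_{\eta,K}\|\psi\|$ for every $\eta>0$. For the first sum this follows from \eqref{mult} and interpolation. For the second, choose $e$ with $n_\ga\cdot e=1$ and $n_\sigma\cdot e=0$. Then $\partial_e$ commutes with $b_\sigma$, and \eqref{mult} gives
\[
\|b_\ga b_\sigma\psi\|\leq C\big(\|b_\sigma\partial_e\psi\|+\|b_\sigma\psi\|\big).
\]
A second application of \eqref{mult} proves the claim.

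By density, \eqref{conj} holds for $\varphi\in H^1$ and $\psi\in H^2$. Hence $JH^2\subset D(\HH_\vv)$ and $(\HH_\vv+\la)J=J(\HH_0+\LL+\la)$ on $H^2$. Fix $\la$ large, depending on $K$. Then $\HH_\vv+\la$ is injective. By a Neumann series, $\HH_0+\LL+\la$ is an isomorphism of $H^2$ onto $L^2$, with uniform bounds for it and its inverse. Thus $D(\HH_\vv)=JH^2$. The norm equivalence follows because $\|(\HH_\vv-z)u\|\asymp\|\HH_\vv u\|+\|u\|$.
\end{proof}

\section{The limiting problem}\label{s:lim}

In this section there are only two particles. We drop the index $\sigma$ and write $m$, $\hh_v$ and $d(v,w)$. The operator $\hh_{a\delta_t}$, with $\delta_t=\delta(\cdot-t)$, is the usual point interaction. Its domain contains every test function vanishing at $t$, and on such functions it acts as the free operator. By \eqref{key},
\begin{equation}\label{two}
d(v,w)=\sup\frac{|\langle v-w,\overline\varphi\psi\rangle|}{\|(\hh_v-\bar z)\varphi\|\,\|(\hh_w-z)\psi\|},
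\end{equation}
where the supremum runs over nonzero $\varphi\in D(\hh_v)$ and $\psi\in D(\hh_w)$.

We first show that resolvent convergence forces the convergence of the potentials in $\VV$. The idea is that the scaling allows us to vary the coupling constant, and this controls the kinetic energy separately.

\begin{proposition}\label{p:nec}
Let $v\in\VV$. Suppose that $\hh_{v^\ve}$ is bounded from below uniformly for small $\ve$, and that $d(v^\ve,\alpha\delta)\to0$. Then $\|v^\ve-\alpha\delta\|_\VV\to0$.
\end{proposition}

\begin{proof}
Choose $\Lambda\geq0$ such that $\hh_{\alpha\delta}\geq-\Lambda$ and $\hh_{v^\ve}\geq-\Lambda$ for small $\ve$, and set $\la=4\Lambda+1$. For $t\in[1,2]$, one and the same unitary dilation transforms $\hh_{tv^\ve}$ into $t^2\hh_{v^{t\ve}}$ and $\hh_{t\alpha\delta}$ into $t^2\hh_{\alpha\delta}$. Hence, for small $\ve$, these operators are bounded from below by $1-\la$. Moreover, by \eqref{change}, for each fixed $t$
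\begin{equation}\label{allt}
\|(\hh_{tv^\ve}+\la)^{-1}-(\hh_{t\alpha\delta}+\la)^{-1}\|\to0 .
\end{equation}
Let $f$ be real. All the estimates below are uniform for $f$ in a bounded subset of $L^2$. Define
\begin{gather*}
A(\varphi,\psi)=\tfrac1{2m}(\varphi',\psi')+\la(\varphi,\psi),\qquad A(\psi)=A(\psi,\psi),\\
\psi^\ve=(\hh_{v^\ve}+\la)^{-1}f,\qquad \psi_t=(\hh_{t\alpha\delta}+\la)^{-1}f,\qquad \psi=\psi_1,\\
E^\ve(t)=(f,(\hh_{tv^\ve}+\la)^{-1}f),\qquad E(t)=(f,\psi_t).
\end{gather*}
We have $E^\ve(1)=A(\psi^\ve)+\langle v^\ve,(\psi^\ve)^2\rangle$. The variational principle for $E^\ve(t)$, with trial function $\psi^\ve$, gives
\[
E^\ve(t)\geq2(f,\psi^\ve)-A(\psi^\ve)-t\langle v^\ve,(\psi^\ve)^2\rangle=(2-t)E^\ve(1)+(t-1)A(\psi^\ve).
\]
Therefore, for fixed $t\in(1,2]$ and by \eqref{allt},
\[
A(\psi^\ve)\leq E(1)+\frac{E(t)-E(1)}{t-1}+o(1).
\]
The resolvent identity gives $E(t)-E(1)=-(t-1)\alpha\psi_t(0)\psi(0)$ and $|\psi_t(0)-\psi(0)|\leq C(t-1)$. Also, $E(1)-\alpha\psi(0)^2=A(\psi)$. Letting first $\ve\to0$ and then $t\to1$, we find $A(\psi^\ve)\leq A(\psi)+o(1)$.

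The difference $u^\ve=\psi^\ve-\psi$ is thus bounded in $H^1$. It tends to zero in $L^2$, hence also in $L^\infty$. So $A(u^\ve,\psi)=(u^\ve,f)-\alpha u^\ve(0)\psi(0)\to0$, and
\[
A(u^\ve)=A(\psi^\ve)-A(\psi)-2A(u^\ve,\psi)\leq o(1).
\]
We have proved that $\|u^\ve\|_{H^1}\to0$.

Now let $I$ be any unit interval, and let $\chi_I$ be a translate of a fixed real test function, with $\chi_I=1$ on $I$. Take $f=(\hh_{\alpha\delta}+\la)j_{\alpha\delta}\chi_I$. By Proposition \ref{p:dom}, $f$ is bounded in $L^2$ uniformly in $I$. On $I$ we have $\psi\geq\frac12$, hence $\psi^\ve\geq\frac14$ for $\ve$ small, independently of $I$. For $\zeta$ as in \eqref{dual}, the function $\phi=\zeta/\psi^\ve$ is uniformly bounded in $H^1$. Testing the equations for $\psi^\ve$ and $\psi$ with $\phi$ gives
\[
\langle v^\ve-\alpha\delta,\zeta\rangle=-A(\phi,u^\ve)-\alpha\phi(0)u^\ve(0).
\]
The right hand side tends to zero uniformly in $I$ and $\zeta$, and the claim follows from \eqref{dual}.
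\end{proof}

The rates come from an expansion of the product $\overline\varphi\psi$ in \eqref{two}.

\begin{lemma}\label{l:F}
Let $v,w$ be real measures of total variation at most $K$. Let $\varphi=(\hh_v-\bar z)^{-1}g$ and $\psi=(\hh_w-z)^{-1}f$ with $\|f\|,\|g\|\leq1$, and set $F=\overline\varphi\psi$. Then $\|F\|_\infty+\|F'\|_\infty\leq C$, and
\begin{equation}\label{taylor}
F(x)=F(0)+\ell x+m\int\big(|x-x'|-|x'|\big)F(x')\,d(v+w)(x')+P(x),
\end{equation}
where $|\ell|\leq C$ and $|P(x)|\leq C\min\{|x|,|x|^{3/2}\}$.
\end{lemma}

\begin{proof}
By Proposition \ref{p:dom} and the last statement of Lemma \ref{l:j}, the functions $\varphi,\varphi',\psi,\psi'$ are bounded in $L^2\cap L^\infty$. This proves the first claim. The equations for $\varphi$ and $\psi$ show that $\varphi',\psi'$ are locally of bounded variation, and that
\[
F''=2m(v+w)F+p,\qquad p:=2\overline{\varphi'}\psi'-2m\big(2zF+\overline g\psi+\overline\varphi f\big),\qquad\|p\|_{L^2}\leq C.
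\]
Integrating twice we obtain \eqref{taylor}, for some constant $\ell$, with $P(x)=\int_0^x(x-x')p(x')\,dx'$. The Cauchy--Schwarz inequality gives $|P(x)|\leq C|x|^{3/2}$. Setting $x=1$ in \eqref{taylor} gives $|\ell|\leq C$. Then \eqref{taylor} itself shows that $|P(x)|\leq C|x|$.
\end{proof}

\begin{proposition}\label{p:two}
Let $v\in L^1(\R)$ be real, $\alpha=\int v\,dx$ and $d^\ve=d(v^\ve,\alpha\delta)$. The following hold for small $\ve$.
\begin{enumerate}
\item[(a)] $d^\ve\leq C\int\min\{1,\ve|x|\}|v|\,dx$.
\item[(b)] If $v$ has constant sign near $+\infty$ and near $-\infty$, then $d^\ve\geq c\int_{1\leq\ve|x|\leq2}|v|\,dx$.
\item[(c)] If $v\neq0$, then $d(v^\ve,a\delta_t)\geq c\,\ve^{3/2}$, uniformly in $a,t\in\R$.
\item[(d)] If the first moment is finite and $(\beta,\kappa)\neq(0,0)$, then $d^\ve\geq c\,\ve$.
\item[(e)] If the first moment is finite and $\beta=\alpha\xi$, then $d\big(v^\ve,(\alpha+\ve m\kappa)\delta_{\ve\xi}\big)$ is $o(\ve)$. It is $O(\ve^{3/2})$ if the moment of order $3/2$ is finite.
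\end{enumerate}
\end{proposition}

\begin{proof}
Since $\|v^\ve\|_{L^1}=\|v\|_{L^1}$, Lemmas \ref{l:j} and \ref{l:F} apply uniformly in $\ve$. Fix a real test function $\chi$ equal to $1$ on $[-3,3]$. For all the lower bounds we use \eqref{two} with $\varphi=\varphi^\ve:=j_{v^\ve}\chi$. This function is bounded and Lipschitz uniformly in $\ve$, it is at least $\frac12$ on $[-3,3]$, and $\|(\hh_{v^\ve}-\bar z)\varphi^\ve\|\leq C$.

(a) We have $\langle v^\ve-\alpha\delta,F\rangle=\int v(x)\big(F(\ve x)-F(0)\big)dx$. Apply \eqref{two} and the bound on $\|F\|_\infty+\|F'\|_\infty$.

(b) Take $0\leq\psi\in C_0^\infty(\frac12,3)$ equal to $1$ on $[1,2]$. For small $\ve$ the potential $v^\ve$ has one sign on the support of $\psi$, so
\[
|\langle v^\ve-\alpha\delta,\varphi^\ve\psi\rangle|\geq\frac12\int_{1\leq\ve x\leq2}|v|\,dx .
\]
The negative half-line is treated in the same way.

(c) Choose test functions $\zeta_1,\zeta_2$ with disjoint supports and $\int v\zeta_i\,dx\neq0$. For at least one $i$, the function $\psi=\zeta_i(\cdot/\ve)$ vanishes near $t$. Then $\|(\hh_{a\delta_t}-z)\psi\|\leq C\ve^{-3/2}$ independently of $a$ and $t$, while
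\[
\langle v^\ve-a\delta_t,\varphi^\ve\psi\rangle=\int v(x)\varphi^\ve(\ve x)\zeta_i(x)\,dx=\varphi^\ve(0)\int v\zeta_i\,dx+O(\ve).
\]
This proves (c).

For (d) and (e), let $a=\alpha+O(\ve)$ and let $F$ be as in Lemma \ref{l:F} for the measures $v^\ve$ and $a\delta$. Inserting \eqref{taylor} in $\int v(x)F(\ve x)\,dx$ gives
\begin{align*}
\langle v^\ve-a\delta,F\rangle={}&(\alpha-a)F(0)+\ve\beta\ell+\ve maF(0)\int|x|v\,dx+\int P(\ve x)v(x)\,dx\\
&+\ve m\iint\big(|x-x'|-|x'|\big)F(\ve x')v(x)v(x')\,dx\,dx' .
\end{align*}
We have $\big||x-x'|-|x'|\big|\leq|x|$ and $|F(\ve x')-F(0)|\leq C\ve|x'|$. Hence the double integral equals $F(0)\big(\kappa-\alpha\int|x|v\,dx\big)+O(\ve)$, and
\begin{equation}\label{exp}
\langle v^\ve-a\delta,F\rangle=(\alpha+\ve m\kappa-a)F(0)+\ve\beta\ell+O(\varrho(\ve))
\end{equation}
uniformly in $F$, where
\[
\varrho(\ve):=\ve^2+\int\min\{\ve|x|,(\ve|x|)^{3/2}\}\,|v|\,dx .
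\]
By dominated convergence $\varrho(\ve)=o(\ve)$. If the moment of order $3/2$ is finite, then $\varrho(\ve)=O(\ve^{3/2})$.

(d) If $\beta\neq0$, take $\psi(x)=x\chi(x)$. By dominated convergence,
\[
\langle v^\ve-\alpha\delta,\varphi^\ve\psi\rangle=\ve\int xv(x)\varphi^\ve(\ve x)\chi(\ve x)\,dx=\ve\big(\varphi^\ve(0)\beta+o(1)\big).
\]
If $\beta=0$ and $\kappa\neq0$, take $\psi=j_{\alpha\delta}\chi$. Then $F=\varphi^\ve\psi$ satisfies $F(0)\geq\frac14$ and, up to a constant factor, the hypotheses of Lemma \ref{l:F}. Apply \eqref{exp} with $a=\alpha$.

(e) Replacing $v$ by $v(\cdot+\xi)$ leaves $\alpha$ and $\kappa$ unchanged and turns $\beta$ into $0$. By translation invariance we may therefore assume $\xi=\beta=0$. Apply \eqref{two} and \eqref{exp} with $a=\alpha+\ve m\kappa$.
\end{proof}

\section{Proof of the Main Theorems}\label{s:proof}

We begin with the lemma on which the reduction depends. The Jastrow factors of the pairs $\ga\neq\sigma$ have only one derivative. Nevertheless, after integration over $y$, they do not obstruct two derivatives in $x_\sigma$.

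\begin{lemma}\label{l:marg}
Fix $\sigma$. For $\ga\neq\sigma$ let $\theta_\ga$ be real functions on $\R$ with $\|\theta_\ga\|_\infty+\|\theta_\ga'\|_u\leq M$, and let $\Theta=\prod_{\ga\neq\sigma}\theta_\ga(x_\ga)$. Then for all $\varphi,\psi\in H^2(X)$
\[
\|F_\sigma[\varphi,\Theta\psi]\|_{(2)}\leq C_M\|\varphi\|_{H^2}\|\psi\|_{H^2}.
\]
\end{lemma}

\begin{proof}
Write $x=x_\sigma$ and $F=F_\sigma[\varphi,\Theta\psi]$. Suppose first that the $\theta_\ga$ are smooth and $\varphi,\psi\in C_0^\infty(X)$. We differentiate $F$ under the integral sign, recalling that $x_\ga=c_\ga x+e_\ga\cdot y$. A second derivative of some $\theta_\ga$ appears only in the terms $c_\ga^2\int\theta_\ga''\Theta_\ga\overline\varphi\psi\,dy$, where $\Theta_\ga$ is the product of the remaining factors. Since $e_\ga\neq0$, we can integrate by parts in $y$:
\[
\int\theta_\ga''\,\Theta_\ga\overline\varphi\psi\,dy=-\frac1{|e_\ga|^2}\int\theta_\ga'\;e_\ga\cdot\nabla_y\big(\Theta_\ga\overline\varphi\psi\big)\,dy .
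\]
Consequently $F$, $F'$ and $F''$ are finite sums of integrals $\int B\,\overline{A_1\varphi}\,A_2\psi\,dy$, with $\|B\|_\infty\leq C_M$, of the following two types.
\begin{itemize}
\item Each of $A_1,A_2$ is the identity, a first order derivative, or multiplication by some $\theta_\ga'(x_\ga)$.
\item One of $A_1,A_2$ is the identity and the other is $\partial_x^2$.
\end{itemize}
Define
\[
S_\varphi(x):=\|\varphi(x,\cdot)\|_{L^2_y}+\|(\nabla\varphi)(x,\cdot)\|_{L^2_y},\qquad T_\varphi(x):=S_\varphi(x)+\|\partial_x^2\varphi(x,\cdot)\|_{L^2_y}.
\]
By \eqref{mult} in the variable $y$, we have $\|\theta_\ga'\varphi(x,\cdot)\|_{L^2_y}\leq C_MS_\varphi(x)$ for every $x$. Hence
\[
|F|+|F'|+|F''|\leq C_M\big(S_\varphi T_\psi+T_\varphi S_\psi\big).
\]
Clearly $\|T_\varphi\|_{L^2(\R)}\leq C\|\varphi\|_{H^2}$. Eq.~\eqref{sob}, applied to $\varphi$ and $\nabla\varphi$, gives $\sum_k\sup_{I_k}S_\varphi^2\leq C\|\varphi\|_{H^2}^2$. We take the $L^2(I_k)$ norm of the last display and sum over $k$ by the Cauchy--Schwarz inequality. This proves the bound in the smooth case.

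In general we mollify the $\theta_\ga$, which converge uniformly with no increase of $M$, and approximate $\varphi,\psi$ in $H^2$. The corresponding functions $F$ converge in $L^1(\R)$. The bound passes to the limit by weak lower semicontinuity on each $I_k$ and Fatou's lemma.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:comp}]
We first prove \eqref{upper}. Let $f,g\in L^2(X)$. By Proposition \ref{p:dom},
\[
(\HH_\vv-\bar z)^{-1}g=J_\vv\varphi,\qquad(\HH_\ww-z)^{-1}f=J_\ww\psi,\qquad \|\varphi\|_{H^2}\leq C\|g\|,\quad\|\psi\|_{H^2}\leq C\|f\|.
\]
Fix $\sigma$ and apply Lemma \ref{l:marg} with $\theta_\ga=j_{v_\ga}j_{w_\ga}$. We get
\[
F_\sigma[J_\vv\varphi,J_\ww\psi]=j_{v_\sigma}j_{w_\sigma}F,\qquad\|F\|_{(2)}\leq C\|f\|\,\|g\|.
\]
Let $\chi_k$ be the partition of unity of Section \ref{s:appr}. Let $\widetilde\chi_k$ be translates of a fixed real test function, with $\widetilde\chi_k=1$ on the support of $\chi_k$. Then
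\[
j_{v_\sigma}j_{w_\sigma}F=\sum_k\big(j_{v_\sigma}\widetilde\chi_k\big)\big(j_{w_\sigma}\chi_kF\big),
\]
and the series converges in $\|\cdot\|_{(1)}$. By Proposition \ref{p:dom} for two particles, the two factors of each term belong to $D(\hh_{\sigma,v_\sigma})$ and $D(\hh_{\sigma,w_\sigma})$ respectively. Their graph norms are bounded by $C$ and $C\|\chi_kF\|_{H^2}$. Eq.~\eqref{two} now gives
\[
|\langle v_\sigma-w_\sigma,j_{v_\sigma}j_{w_\sigma}F\rangle|\leq Cd_\sigma(v_\sigma,w_\sigma)\sum_k\|\chi_kF\|_{H^2}\leq Cd_\sigma(v_\sigma,w_\sigma)\|f\|\,\|g\|.
\]
Summing over $\sigma$ and using \eqref{key}, we obtain \eqref{upper}.

We turn to \eqref{lower}, which is trivial for $N=2$. Let $N\geq3$ and fix $\sigma$. Choose $e\in n_\sigma^\perp$ with $n_\ga\cdot e\neq0$ for all $\ga\neq\sigma$. Translation by $te$ transforms $\HH_\vv$ into $\HH_{\vv^t}$, where $v^t_\ga=v_\ga(\cdot+t\,n_\ga\cdot e)$. In particular $v^t_\sigma=v_\sigma$. Let $\vv^\infty$ be the family that has $v_\sigma$ in position $\sigma$ and zero elsewhere.

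Fix $f\in L^2(X)$ and put $\psi=\RR_{\vv^\infty}f$. The operators $(\HH_{\vv^t}-\bar z)^{-1}:L^2\to H^1$ are bounded uniformly in $t$. Hence \eqref{key}, \eqref{pair} and \eqref{F1} give
\[
\|(\RR_{\vv^t}-\RR_{\vv^\infty})f\|\leq C\sum_{\ga\neq\sigma}\Big(\sum_k\omega_{\ga,k}(t)^2\,\|\psi\|^2_{H^1(\Sigma_{\ga,k})}\Big)^{1/2},
\]
where $\omega_{\ga,k}(t)$ is the sum of the $L^2$ norms of $W_\ga$ and $Q_\ga$ on $I_k+t\,n_\ga\cdot e$. These numbers are bounded, and for each $k$ they tend to zero as $t\to\infty$. By dominated convergence $\RR_{\vv^t}\to\RR_{\vv^\infty}$ strongly. The same holds for $\ww$.

Norm bounds survive strong limits, and lower bounds of operators survive strong resolvent limits. Therefore
\[
\|\RR_{\vv^\infty}-\RR_{\ww^\infty}\|\leq\|\RR_\vv-\RR_\ww\|,\qquad\inf\spec\HH_{\vv^\infty}\geq\inf\spec\HH_\vv .
\]
After a Fourier transform in $y$, the operator $\HH_{\vv^\infty}$ is the direct integral of $\hh_{\sigma,v_\sigma}+p^2/2$, and similarly for $\ww$. Thus $\inf\spec\HH_{\vv^\infty}=\inf\spec\hh_{\sigma,v_\sigma}$. The fibers of $\RR_{\vv^\infty}-\RR_{\ww^\infty}$ are norm continuous in $p$, and the fiber at $p=0$ has norm $d_\sigma(v_\sigma,w_\sigma)$. This proves \eqref{lower}.
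\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:iff}]
A primitive of $v_\sigma^\ve-\alpha_\sigma\delta$ is $U_\sigma(\cdot/\ve)-\alpha_\sigma\mathbf 1_{(0,\infty)}$. After a change of variables with $L=1/\ve$, Condition \eqref{C} says precisely that $\|v^\ve_\sigma-\alpha_\sigma\delta\|_\VV\to0$ for all $\sigma$.

If this holds, the $v^\ve_\sigma$ are bounded in $\VV$ for small $\ve$, so $\HH^\ve$ is uniformly bounded from below. Moreover \eqref{key}, \eqref{pair} and \eqref{F1} give $\EE(\ve)\leq C\sum_\sigma\|v^\ve_\sigma-\alpha_\sigma\delta\|_\VV\to0$.

For the converse we use \eqref{lower}, in which $K$ does not appear. It shows that each $\hh_{\sigma,v_\sigma^\ve}$ is uniformly bounded from below and that $d_\sigma(v^\ve_\sigma,\alpha_\sigma\delta)\leq\EE(\ve)\to0$. Proposition \ref{p:nec} then gives \eqref{C}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:rate}]
The potentials in $\HH^\ve$, $\HH$ and $\widetilde\HH^\ve$ are measures of uniformly bounded total variation. So Theorem \ref{t:comp} applies, and in particular
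\begin{equation}\label{equiv}
\EE(\ve)\asymp\sum_\sigma d_\sigma(v_\sigma^\ve,\alpha_\sigma\delta).
\end{equation}

(i) The bound is \eqref{equiv} combined with Proposition \ref{p:two}(a). For $0<s\leq1$ we have $\ve^{-s}\min\{1,\ve|x|\}\leq|x|^s$, and for $s<1$ the left hand side tends to zero pointwise. This gives the two consequences.

(ii) Set $\tau_\sigma(L)=\int_{|x|>L}|v_\sigma|\,dx$. The integral in (i) equals $\ve\int_0^{1/\ve}\tau_\sigma(L)\,dL$, which is $O(\ve^s)$ if $\tau_\sigma(L)=O(L^{-s})$. Conversely, if $\EE(\ve)=O(\ve^s)$, then \eqref{equiv} and Proposition \ref{p:two}(b) give $\tau_\sigma(L)-\tau_\sigma(2L)\leq CL^{-s}$ for large $L$. Summing over $L,2L,4L,\dots$ yields $\tau_\sigma(L)=O(L^{-s})$.

(iii) The first statement follows from (i), \eqref{equiv} and Proposition \ref{p:two}(d). If all $\beta_\sigma$ and $\kappa_\sigma$ vanish, the upper bounds follow from Proposition \ref{p:two}(e) with $\xi=0$, and the lower bound from Proposition \ref{p:two}(c).

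(iv) Combine \eqref{upper} with Proposition \ref{p:two}(e).

(v) Combine \eqref{lower} with Proposition \ref{p:two}(c), for a pair such that $v_\sigma\neq0$.
\end{proof}

\begin{remark}
Let all masses equal $m$. Let all $v_\sigma$ equal one even potential, with $\alpha<0$ and finite moment of order $3/2$. For a common contact strength $a<0$ the ground state energy is $-\frac{m}{24}N(N^2-1)a^2$, see \cite{McG}. Theorem \ref{t:rate}(iv) and \eqref{change} therefore give the finite-range correction
\[
\inf\spec\HH^\ve=-\frac m{24}N(N^2-1)\big(\alpha^2+\ve\,m\alpha\kappa\big)+O(\ve^{3/2}).
\]
\end{remark}

\appendix

\section{The Jastrow function}\label{app}

Here we prove Lemma \ref{l:j}. Let $\nu\geq1$, $\mu=\nu^2/(2m)$, and let $G(x)=\frac m\nu e^{-\nu|x|}$ be the Green function of $-\frac1{2m}\frac{d^2}{dx^2}+\mu$. In this appendix the constants $C$ do not depend on $\nu$. Set $\|p\|_{1,u}=\sup_{|I|=1}\|p\|_{L^1(I)}$. We have
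\[
\sum_k\sup_{I_k}G\leq C\nu^{-1},\qquad\sum_k\|G'\|_{L^2(I_k)}\leq C\nu^{-1/2},\qquad G''=2m(\mu G-\delta),\qquad\|\mu G\|_{L^1}=1 .
\]
Splitting the convolutions into unit intervals and using the H\"older and Minkowski inequalities, we find
\begin{equation}\label{conv}
\begin{aligned}
\|G'*b\|_\infty&\leq C\nu^{-1/2}\|b\|_u,&\qquad\|(G'*b)'\|_u&\leq4m\|b\|_u,\\
\|G*p\|_\infty&\leq C\nu^{-1}\|p\|_{1,u},&\qquad\|(G*p)'\|_u&\leq C\nu^{-1/2}\|p\|_{1,u}.
\end{aligned}
\end{equation}
Let $Y$ be the Banach space of real $\phi\in H^1_{\rm loc}(\R)$ with $\|\phi\|_Y:=\|\phi\|_\infty+\nu^{-1/2}\|\phi'\|_u<\infty$. With $W,Q$ as in \eqref{dec}, the product $v\phi$ is the distribution $(W\phi)'+Q\phi-W\phi'$. Define
\[
\mathcal T\phi:=G*(v\phi)=G'*(W\phi)+G*(Q\phi-W\phi').
\]
Since $\|W\phi\|_u\leq CK\|\phi\|_Y$ and $\|Q\phi-W\phi'\|_{1,u}\leq CK\nu^{1/2}\|\phi\|_Y$, the bounds \eqref{conv} give $\|\mathcal T\|_{Y\to Y}\leq CK\nu^{-1/2}$. Fix $\nu$ so large that this is at most $\frac13$, and set $j_v:=(1+\mathcal T)^{-1}1$. Then $\|j_v-1\|_Y\leq\frac12$, which gives the stated bounds on $j_v$ and $\|j_v'\|_u$.

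Applying $-\frac1{2m}\frac{d^2}{dx^2}+\mu$ to the equation $j_v=1-G*(vj_v)$ gives \eqref{jeq} for test functions $\rho$. The general case follows by density. Finally, if $v$ is a measure with $|v|(\R)\leq K$, then $j_v'=-G'*(vj_v)$ and $|G'|\leq m$ give $\|j_v'\|_\infty\leq\frac32mK$. \qed

\end{document}
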